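\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{claim}{Claim}
\newtheorem*{remarks}{Remarks}

\newcommand{\bp}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\sub}{\subseteq}
\newcommand{\res}{\mathbin{\restriction}}
\newcommand{\un}{{\cup}}
\newcommand{\set}[2]{\{\, #1 \mid #2 \,\}}
\newcommand{\seq}[1]{\langle #1 \rangle}

\begin{document}

\title{A Short Proof of Precipitousness for Towers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Burke's theorem that a tower of supercompact
height is precipitous if each of its filters is a restriction of the
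club filter. The proof applies one elementary embedding to one
minimal ordinal. It needs only that the height $\delta$ is
$|V_{\delta+\omega}|$-supercompact.
\end{abstract}

\maketitle

This note concerns the well-foundedness of generic ultrapowers by towers
of normal filters. Woodin introduced the stationary towers and showed
that they are precipitous when their height is a Woodin cardinal (see
\cite{woodin} and \cite{larson}). Foreman and Magidor \cite{fm} treated
several other towers of supercompact height. Burke
\cite[Theorem 6.1]{burke} proved the general result: if $\delta$ is
$|V_{\delta+\omega+2}|$-supercompact, then any tower of height $\delta$
whose filters are restrictions of the club filter to stationary sets
is precipitous. We give a new proof, with $\delta+\omega$ in place of
$\delta+\omega+2$ (Theorem \ref{main}).

Burke's proof, like Woodin's, rests on a method that goes back to
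\cite{fms}: one enlarges an elementary submodel to catch a maximal
antichain, while keeping an initial part of the model fixed. It has four
steps. Precipitousness is reduced, by way of disjoint antichains and a
game, to catching $\omega$ antichains at once. An extender argument
reflects a form of superstrength to stationarily many $\kappa<\delta$.
An end extension theorem is proved at such $\kappa$. Finally,
that theorem is applied $\omega$ times, in a recursion with Skolem hulls.

We replace these steps by a minimization. As $z$ ranges over the
countable subsets of $X=V_{\delta+\omega}$, the sets
\[
   C_z=\set{a\prec X}{z\sub a}
\]
form a base for the club filter. So if we minimize an ordinal-valued
function on each $C_z$ separately, the minimizers together form a
stationary set. We do this with functions that witness ill-foundedness.
For a supercompactness embedding $j$, a stationary set of minimizers is a
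condition in the image of the tower. Extending this condition once
produces a point of $j(C_z)$ whose value is below the minimum there.

Several ingredients are borrowed. Burke already works at a level
$V_{\kappa+\omega}$, cuts functions on it into $\omega$ pieces, and uses a
model closed under the restriction of $j$ to that level. Treating a
stationary set as a condition in the image of the tower is also part of
his argument and of Woodin's. Lemma \ref{base} is a simple case of a known
phenomenon at strong limit cardinals of small cofinality; compare Shelah
\cite[Theorem 1.4]{shelah}. Lemma \ref{descent} is the usual description
of ill-foundedness by descending functions. It is close to a game of
Matsubara and Usuba \cite{mu}, which they base on one of Goldring
\cite{goldring}. Comparing a least ordinal with its image is familiar from
Gaifman's proof that iterated ultrapowers are well-founded (see
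\cite[Chapter 19]{jech}). The step that we have not seen elsewhere is
the use of the stationary set of minimizers.

We assume only basic facts about forcing, ultrapowers and the club filter
(\cite{jech}, \cite{larson}). Numbered references to \cite{burke} are to
the arXiv version, and no result from that paper is used in the proof.

\section{Normal Filters}

We fix our terminology and describe a base for the club filter on
$\cP(V_{\delta+\omega})$.

\begin{defin}
A proper filter $\cF$ of subsets of $\cP(X)$ is \emph{normal} if it
contains $\set{a\sub X}{x\in a}$ for each $x\in X$, and contains the
diagonal intersection $\set{a\sub X}{(\forall x\in a)\ a\in A_x}$ whenever
it contains each $A_x$. We write $\cF^+$ for the family of subsets of
$\cP(X)$ that meet every member of $\cF$. For $Y\sub X$, the
\emph{projection} of $A\sub\cP(X)$ to $Y$ is $\set{a\cap Y}{a\in A}$. The
projection of $\cF$ consists of the projections of its members.
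\end{defin}

If $p\in\cF^+$ then $\un p=X$, so a positive set determines $X$.

\begin{defin}
A \emph{club} in $\cP(X)$ is the set of all $a\sub X$ closed under some
given $h\colon X^{<\omega}\to X$. A subset of $\cP(X)$ is
\emph{stationary} if it meets every club. The clubs generate the
\emph{club filter} $\cC_X$. For stationary $S$, the filter generated by
$\cC_X$ and $S$ is written $\cC_X\res S$.
\end{defin}

We write $a\prec X$ for $(a,\in)\prec(X,\in)$. The following is standard.

\begin{fact}\label{club}
For infinite $X$, the filter $\cC_X$ is normal and countably complete,
and it contains $\set{a}{a\prec X}$.
\end{fact}

\begin{lemma}\label{base}
Let $X=V_{\delta+\omega}$. For countable $z\sub X$ put
$C_z=\set{a\prec X}{z\sub a}$. Then each $C_z$ is in $\cC_X$, and each
member of $\cC_X$ includes some $C_z$.
\end{lemma}

\begin{proof}
The first assertion follows from Fact \ref{club}. For the second, let
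$h\colon X^{<\omega}\to X$. Then $h\sub X$, so $h$ is the union of the
functions $h_n=h\cap V_{\delta+n}$, each of which is an element of $X$.
Put $z=\set{h_n}{n<\omega}$. If $a\in C_z$ and $s\in a^{<\omega}$, then
$s\in a$, and $h(s)=h_n(s)$ for some $n$. Since $h_n\in a\prec X$, we get
$h(s)\in a$. So every member of $C_z$ is closed under $h$.
\end{proof}

\section{Towers of Normal Filters}

\begin{defin}
Let $\delta$ be a limit ordinal. Suppose that $\cF_Y$ is a normal filter
on $\cP(Y)$ for each $Y\in V_\delta$, and that $\cF_{Y'}$ projects to
$\cF_Y$ whenever $Y\sub Y'$. The associated \emph{tower} of \emph{height}
$\delta$ is $\bp=\bigcup_{Y\in V_\delta}\cF_Y^+$. A set $a$ \emph{fits}
$p\in\bp$ if $a\cap\un p\in p$. We order $\bp$ by letting $q\le p$ if
$\un p\sub\un q$ and every member of $q$ fits $p$.
\end{defin}

If $f$ is a function with domain $p$ and $a$ fits $p$, we abbreviate
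$f(a\cap\un p)$ to $f(a)$. Note that if $q\le p$ and $a$ fits $q$, then
$a$ fits $p$ and $f(a)=f(a\cap\un q)$.

A generic $G\sub\bp$ gives a coherent system of $V$-ultrafilters
$G\cap\cF_Y^+$. The direct limit of the ultrapowers of $V$ by these is the
\emph{generic ultrapower}. Its elements are the classes $[f]$ of functions
$f\in V$ whose domains lie in $G$. By {\L}o\'s' Theorem, it satisfies
$\phi([f],[g])$ iff there is an $r\in G$, below the domains of $f$ and $g$,
such that $\phi(f(a),g(a))$ holds for all $a\in r$.

\begin{defin}
$\bp$ is \emph{precipitous} if every condition forces that the generic
ultrapower is well-founded.
\end{defin}

\begin{lemma}\label{descent}
Let $\bp$ be a tower of inaccessible height $\delta$ that is not
precipitous. Then there are $p_\xi\in\bp$ and
$f_\xi\colon p_\xi\to\Ord$, for $\xi<\delta$, with the following property.
\begin{itemize}
\item[$(*)$] For every $\xi<\delta$ and $q\le p_\xi$ there is a
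$\zeta<\delta$ such that $p_\zeta\le q$, and $f_\zeta(a)<f_\xi(a)$ for all
$a$ that fit $p_\zeta$.
\end{itemize}
\end{lemma}

\begin{proof}
Call $(p,f)$ \emph{bad} if $p\in\bp$, $f\colon p\to\Ord$, and $p$ forces
that $[f]$ begins an infinite descending sequence of ordinals of the
generic ultrapower. An ill-founded ultrapower has such a sequence (take
ranks), so a bad pair exists.

Suppose $(p,f)$ is bad and $q\le p$. In an extension by a generic $G$
containing $q$, let $[g]$ be the second term of a descending sequence that
begins with $[f]$. Choose $r\in G$, below $q$ and the domain of $g$, which
forces that $[g]$ also begins such a sequence. By {\L}o\'s' Theorem we may
arrange that $g(a)$ is an ordinal less than $f(a)$ for all $a\in r$. Then
$r$, with the function $a\mapsto g(a)$ on $r$, is a bad pair.

Since $|\bp|\le\delta$, we can start with one bad pair and close off under
this step, for all $q$, using at most $\delta$ pairs. List them in type
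$\delta$, with repetitions if necessary.
\end{proof}

\section{Large Cardinals}\label{large}

Let $X=V_{\delta+\omega}$, and assume that $\delta$ is
\emph{$|X|$-supercompact}. Thus there is an elementary embedding
$j\colon V\to M$ with critical point $\delta$, where $M$ is transitive and
closed under sequences of length $|X|$. In particular $\delta$ is
inaccessible and $j$ fixes $V_\delta$ pointwise.

Every subset of $M$ of size at most $|X|$ belongs to $M$. So
$\cP(X)\sub M$, by induction on rank, and $j\res X\in M$. It follows that
$M$ computes $X$, $\cP(X)$ and the clubs in $\cP(X)$ correctly. As
$j(\delta)$ is inaccessible in $M$, we also have
$X\in V^M_{j(\delta)}\sub j(X)$.

\begin{lemma}\label{top}
Let $\bp$ be a tower of height $\delta$ in which each $\cF_Y$ has the form
$\cC_Y\res S_Y$ with $S_Y$ stationary. Then there is an $S\sub\cP(X)$ in
$M$ such that:
\begin{enumerate}
\item Every stationary $Z\sub S$ that lies in $M$ is a condition in
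$j(\bp)$.
\item For every $p\in\bp$, the set of $a\in S$ that fit $p$ is stationary.
\item For every $r\in j(\bp)$ and $\zeta<j(\delta)$, there is a
$b\in j(S)$ that fits $r$ and satisfies $\zeta\in b\prec j(X)$ and
$j``(b\cap X)\sub b$.
\end{enumerate}
\end{lemma}

\begin{proof}
In $M$, the tower $j(\bp)$ has height $j(\delta)$, so it has a filter
$j(\cF)_X$ on $\cP(X)$. By elementarity this filter is
$(\cC_X\res S)^M$ for some stationary $S$. This gives (1).

For (2), let $Y=\un p$ and let $C$ be a club in $\cP(X)$. Then
$S\cap C\in j(\cF)_X$, so the projection of $S\cap C$ to $Y$ belongs to
$j(\cF)_Y=\cF_Y$. Hence this projection meets $p$.

For (3), apply $j$ to (2). In $M$, the set of $b\in j(S)$ that fit $r$ is
stationary in $\cP(j(X))$. Since $j\res X\in M$, the remaining
requirements on $b$ hold on a club of $M$.
\end{proof}

\section{Proof of Precipitousness}

\begin{thm}\label{main}
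Let $\delta$ be $|V_{\delta+\omega}|$-supercompact, and let $\bp$ be a
tower of height $\delta$. Suppose that for each $Y\in V_\delta$ there is a
stationary $S_Y$ with $\cF_Y=\cC_Y\res S_Y$. Then $\bp$ is precipitous.
\end{thm}

\begin{proof}
Suppose not. Take $\seq{(p_\xi,f_\xi):\xi<\delta}$ from Lemma
\ref{descent}, and take $X$, $j$, $M$ and $S$ as in Section \ref{large}.

For countable $z\sub X$, call $(a,\xi)$ a \emph{$z$-pair} if
\[
   a\in S\cap C_z,\qquad \xi\in a\cap\delta,\qquad a\text{ fits }p_\xi .
\]
Its \emph{value} is the ordinal $f_\xi(a)$. By Lemma \ref{top}(2) some
$a\in S\cap C_z$ fits $p_0$, and then $(a,0)$ is a $z$-pair. So we may
define $\mu(z)$ to be the least value of a $z$-pair. For $\xi<\delta$ let
\[
   Z_\xi=\set{a}{\text{for some $z$, $(a,\xi)$ is a $z$-pair of value
   $\mu(z)$}}.
\]

\begin{claim}
Some $Z_\xi$ is stationary.
\end{claim}

\begin{proof}[Proof of Claim]
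Otherwise, by normality, the set
\[
   \set{a\sub X}{(\forall\xi\in a\cap\delta)\ a\notin Z_\xi}
\]
is in $\cC_X$. By Lemma \ref{base} it includes some $C_z$. But a $z$-pair
$(a,\xi)$ of least value has $a\in C_z$, $\xi\in a\cap\delta$ and
$a\in Z_\xi$.
\renewcommand{\qedsymbol}{$\square$ Claim.}
\end{proof}

Fix such a $\xi$. The set $Z_\xi$ is defined in an absolute way from
$\cP(X)$, $S$ and the sequence from Lemma \ref{descent}. All three are in
$M$, the last by the closure of $M$. So $Z_\xi\in M$, and
$Z_\xi\in j(\bp)$ by Lemma \ref{top}(1). Every member of $Z_\xi$ fits
$p_\xi$, so $Z_\xi\le p_\xi$.

Let $\seq{(p^*_\zeta,f^*_\zeta):\zeta<j(\delta)}$ be the image of our
sequence under $j$. Thus $p^*_\xi=p_\xi$ and $f^*_\xi=j(f_\xi)$. Apply
$(*)$ in $M$ to $\xi$ and $q=Z_\xi$, obtaining $\zeta<j(\delta)$ with
$p^*_\zeta\le Z_\xi$. Now take $b\in j(S)$ from Lemma \ref{top}(3), for
$r=p^*_\zeta$ and this $\zeta$. Since $b$ fits $p^*_\zeta$, we have
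\[
   f^*_\zeta(b)<f^*_\xi(b)\qquad\text{and}\qquad b\cap X\in Z_\xi .
\]

Put $a=b\cap X$, and choose $z$ so that $(a,\xi)$ is a $z$-pair of value
$\mu(z)$. As $z$ is a countable subset of $a$, we have
$j(z)=j``z\sub b$. Hence $b\in j(S\cap C_z)$. Also
$\zeta\in b\cap j(\delta)$, and $b$ fits $p^*_\zeta$. So $(b,\zeta)$
belongs to the image under $j$ of the set of $z$-pairs, and by
elementarity $j(\mu(z))\le f^*_\zeta(b)$.

Finally, $u=b\cap\un p_\xi=a\cap\un p_\xi$ is in $V_\delta$, so $j(u)=u$.
Therefore
\[
   j(\mu(z))\le f^*_\zeta(b)<f^*_\xi(b)=j(f_\xi)(u)=j(f_\xi(u))
   =j(\mu(z)),
\]
which is a contradiction.
\end{proof}

\begin{remarks}
1. The hypothesis on the filters was applied only to $j(\cF)_X$. So it is
enough to assume it for $Y=V_{\kappa+\omega}$, for a club of
$\kappa<\delta$. It cannot be omitted: if there is a supercompact cardinal
below $\delta$, then Burke \cite[Section 4]{burke} constructs a tower of
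height $\delta$ that is not precipitous.

2. The proof of Lemma \ref{top}(3) needs $j\res X\in M$. For this reason
our argument does not decide whether the theorem holds when $\delta$ is
only a Woodin cardinal.
\end{remarks}

\end{document}
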